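# The expansion rate of a Universe with inhomogeneous quantum vacuum: an exact power law in the cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time expansion rate $H$ produced by the vacuum fluctuations of $N$ scalar fields acting on an inhomogeneous scale factor. Earlier estimates of its dependence on the cutoff $\Lambda$ were $H\propto\Lambda^{-1}$, from a modified Green's function, and $H\propto\Lambda e^{-\beta\sqrt G\Lambda}$, from an adiabatic argument. Keeping the full Gaussian statistics of the fields in the stochastic field equation, we prove that $H\sim c_N(6\pi/G)^{(N-1)/4}\Lambda^{(3-N)/2}$ for every $N$, with $c_N$ in closed form. The suppression is therefore never exponential. The rate tends to zero exactly when $N\ge4$, and the $\Lambda^{-1}$ law holds exactly when $N=5$. Fixed masses and a fixed positive vacuum energy leave the leading term unchanged.

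## I. Introduction

General relativity ties the expansion of the Universe to the energy-momentum of matter, and quantum field theory says that this energy-momentum fluctuates even in the vacuum. The usual semiclassical equations keep only its mean. It is natural to ask what expansion results when the fluctuations are kept.

Wang, Zhu and Unruh [1] treated the vacuum as a stochastic source. The local scale factor then oscillates with a growing amplitude, and an adiabatic argument gave the growth rate

$$H\propto\Lambda e^{-\beta\sqrt G\Lambda}.\tag{1}$$

Cree et al. [2] corrected the numerical work of Ref. [1]. They noticed that adiabaticity is unsafe for the smallest numbers of fields, but retained (1) for larger numbers. By extrapolation they reached the observed rate with 28 fields and a cutoff of 40 Planck energies.

Chen and Wang [3] built an inflationary scenario on the inhomogeneous vacuum of one massive field. They represented the fluctuations by a modified Green's function and found $H\propto\Lambda^{-1}$ in the final stage, with a coefficient that depends on an auxiliary momentum scale. Later work added shear and a large negative bare cosmological constant [4], questioned the stochastic interpretation [5], and estimated the backreaction by power counting [6]. To our knowledge, the rate in the original model has not been derived with control of the errors.

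In this study we derive it. As $\sqrt G\Lambda\to\infty$,

$$H\sim c_N\left(\frac{6\pi}{G}\right)^{\frac{N-1}4}\Lambda^{\frac{3-N}2},\tag{2}$$

$$c_N=\frac{\eta\!\left(\frac{N+1}2\right)}{2(2\pi)^{N/2}}\left(\frac43\right)^{\frac{N+1}4}\frac{\Gamma\!\left(\frac{3N+1}4\right)}{\Gamma\!\left(\frac N2\right)},\tag{3}$$

where $\eta(s)=\sum_{k\ge1}(-1)^{k-1}k^{-s}$. The growth comes from rare *encounters*, at which all $N$ field velocities nearly vanish together.

Several ingredients are known. The amplification in one encounter is familiar from preheating and moduli trapping [7], also in many field dimensions [8]. Wilkinson found that rare avoided crossings produce power laws in slowly driven quantum systems [9]. Logarithmic amplifications add on average if the phases between scatterers are independent and uniform [10].

That last assumption is unavailable here. With a sharp cutoff the fields are entire functions of time, so their past determines their future. Our main technical step is to prove that the interference between encounters is nevertheless negligible. We make the coupling complex, in the spirit of Thouless and Herman [11], and integrate by parts in the overall amplitude of the Gaussian field.

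Section II defines the model, and section III constructs the mode functions. Section IV treats a single encounter, and section V bounds the interference. Section VI combines them and compares the result with earlier scenarios. We set $c=\hbar=1$ and use the signature $(+,-,-,-)$.

## II. The fluctuating vacuum and the local scale factor

### A. The field equation

Take $ds^2=dt^2-a^2(t,\mathbf x)\,d\Sigma^2$, with a fixed spatial metric $d\Sigma^2$. Since $R_{00}=-3\ddot a/a$, the time-time Einstein equation is

$$\ddot a+\frac{8\pi G}{3}\Big(\sum_{i=1}^N\dot\phi_i^2-V\Big)a=0,\qquad V=V_0+\frac12\sum_i m_i^2\phi_i^2 .\tag{4}$$

For $V=0$ this is the equation of Refs. [1,2]. For $N=1$ it is Eq. (15) of Ref. [3] before averaging, with the potential expanded to second order about its minimum, as in Eq. (66) there.

As in Ref. [2], we fix $\mathbf x$ and draw the fields from the flat-space vacuum Wigner distribution. They are then independent centered Gaussian processes with

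$$\mathbb E\,\phi_i(t)\phi_i(0)=\int_{|\mathbf k|<\Lambda}\frac{d^3k}{(2\pi)^3}\frac{\cos\omega_it}{2\omega_i},\qquad \omega_i^2=\mathbf k^2+m_i^2 .\tag{5}$$

Solutions of (4) are continued through $a=0$. Equations (4) and (5) define the model, and we make no further physical approximation.

Introduce

$$X_i=\frac{4\pi\dot\phi_i}{\Lambda^2},\quad Y_i=\frac{2\sqrt2\,\pi m_i\phi_i}{\Lambda^2},\quad g=\sqrt{\frac G{6\pi}}\,\Lambda,\quad q=-\frac{8\pi GV_0}{3\Lambda^2}.\tag{6}$$

From now on $t$ is measured in units of $\Lambda^{-1}$, and a prime denotes $d/dt$. With $X^2=\sum X_i^2$,

$$a''+Qa=0,\qquad Q=z^2(X^2-Y^2)+q.\tag{7}$$

The physical coupling is $z=g$, but complex $z$ will be useful. We treat two cases together:

- **Case A.** The masses $m_i\ge0$ and the energy $V_0\ge0$ are fixed. We set $w=0$.
- **Case B.** The masses vanish and $q=gw$, with $0\le w\le w_0$. This allows a negative $V_0$ that grows with the cutoff.

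Throughout, $g$ is large. Constants $C,c>0$ depend only on $N$ and the fixed parameters. We put $K=\ln g$, and write $\lesssim$ for an inequality up to a constant times a power of $K$. "Negligible" means smaller than every power of $g$.

### B. Statistics of the vacuum

By (5), $X(t)$ is independent of $X'(t)$ and $Y(t)$. The variances of $X_i$ and $X_i'$ are $1+O(g^{-2})$ and $\frac23+O(g^{-2})$, and that of $gY_i$ is bounded. All frequencies are at most 2, so the $L^p$ norms of the derivatives obey

$$\|X^{(k)}(t)\|_p+\|gY^{(k)}(t)\|_p\le C\sqrt p\;2^k .\tag{8}$$

Summing the Taylor series shows that the paths are entire and that their suprema on discs of fixed radius have Gaussian tails. Hence, with the supremum taken over complex $t$ within distance 1 of an interval $I$,

$$\mathbb P\big(\sup(|X|+|X'|+|X''|+g|Y|)>u\big)\le C(1+|I|)e^{-cu^2}.\tag{9}$$

Let $\mathcal G(I)$ be the event that this supremum is at most $K$. Its complement has negligible probability when $|I|$ is at most a power of $g$.

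The spectral density of $X_i$ is bounded below on $[\frac12,1]$. Its covariance $C_i$ therefore satisfies

$$C_i(0)\pm C_i(u)\ge c\int_{1/2}^1(1\pm\cos\omega u)\,d\omega\ge c\min(1,u^2).$$

The variance of $X_i(t+u)$ given $X_i(t)$ is at least $C_i(0)-|C_i(u)|$. It follows that

$$\mathbb P\big(|X(t+u)|<r\;\big|\;X(t)\big)\le C\left(\frac{r}{\min(1,|u|)}\right)^N .\tag{10}$$

### C. Quantifying the expansion

The fields have continuous spectral measures and are therefore ergodic. By the multiplicative ergodic theorem [12], the propagator of $(a,a')$ grows at a nonrandom exponential rate $\gamma$, almost surely and in mean logarithm. So does every solution outside a subspace of dimension at most one. As in Refs. [1,2], the Hubble rate is the growth rate of the amplitude, $H=\Lambda\gamma$.

Let $\Omega=g|X|$, and let $M_I$ propagate $(\Omega^{1/2}a,\Omega^{-1/2}a')$ across $I$. Take the solution with data $(a,a')=(\Omega^{-1/2},-i\Omega^{1/2})$ at the left end. Its Bogoliubov coefficient at the right end is

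$$\alpha_I=\tfrac12\big(\Omega^{1/2}a+i\Omega^{-1/2}a'\big),\qquad |\alpha_I|=\tfrac12\big(\|M_I\|+\|M_I\|^{-1}\big).\tag{11}$$

Gronwall's inequality for $(ga,a')$ gives the rough bound

$$0\le\ln|\alpha_I|\le\int_I\big(g+|Q|/g\big)\,dt+\sum_{t\in\partial I}\big|\ln|X(t)|\big| .\tag{12}$$

Since $\ln\Omega$ is integrable,

$$\gamma=\lim_{L\to\infty}\frac{F(L)}L,\qquad F(L)=\mathbb E\ln|\alpha_{[0,L]}| .\tag{13}$$

We use the following scales:

$$\kappa=\frac1{40},\quad \delta=\frac{\kappa}{20N},\quad b=g^{-1/2+\delta},\quad \ell=g^{(N-1)/2},\quad L_0=\ell g^{-\kappa}.\tag{14}$$

Adiabaticity can fail only where $|X|$ is below about $b$. The time $\ell$ will turn out to be the typical spacing of encounters, so an interval of length $L_0$ rarely contains one.

## III. The mode functions

### A. Away from encounters

Let $I$ have length at most $\ell$. Suppose that $|X|\ge b/2$ on $I$, and that the bound defining $\mathcal G(I)$ holds with $2K$ in place of $K$. Let $|z-g|\le g/2$, and put

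$$\varepsilon(t)=\frac{K}{g|X(t)|^2}\le4Kg^{-2\delta}.$$

On the complex disc of radius $c|X(t)|/K$ about $t\in I$, the ratio $Q/(z^2|X(t)|^2)$ stays within $1/4$ of 1. There we apply the standard adiabatic iteration

$$W_0=\sqrt Q,\qquad W_{k+1}^2=Q+\tfrac14\big[(\ln W_k)'\big]^2-\tfrac12(\ln W_k)'' ,\tag{15}$$

choosing the roots near $z|X(t)|$.

Halve the radius at each step. By Cauchy's estimate, two derivatives followed by division by $Q$ cost a factor $C_k\varepsilon^2$. Induction gives $W_{k+1}/W_k=1+O(\varepsilon^{2k+2})$.

Fix a large $k$, depending only on $N$, and set $W=W_k$ and $R=W_{k+1}^2-W_k^2$. On $I$ we then have

$$W=z|X|\big(1+O(\varepsilon)\big),\qquad \frac{W'}{W^2}=O(\varepsilon),\qquad \int_I\Big|\frac RW\Big|\,dt\le g^{-2}.\tag{16}$$

Write $a=W^{-1/2}(P+S)$ and $a'=-iW^{1/2}(P-S)-W'a/(2W)$. Equation (7) becomes exactly

$$P'=-iWP-\frac{iR}{2W}(P+S),\qquad S'=iWS+\frac{iR}{2W}(P+S).\tag{17}$$

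For real $z$, $W$ is real. At $z=g$, (16) and (17) therefore give

$$M_{[s,t]}=\text{a rotation}+O\big(\varepsilon(s)+\varepsilon(t)\big),\qquad [s,t]\subset I.\tag{18}$$

The function $W$ is also holomorphic in $z$. Cauchy's estimate gives $\partial_zW=|X|(1+O(\varepsilon))$ for $|z-g|\le g/4$. Integrating from the real axis, we obtain in that disc

$$\operatorname{Im}W=|X|\operatorname{Im}z\,\big(1+O(\varepsilon)\big).\tag{19}$$

### B. Through an encounter

A straight passage of $X$ near the origin leads to Weber's equation,

$$a_{ss}+(\nu+s^2)a=0,\qquad\nu\ge0 .\tag{20}$$

Its Bogoliubov coefficient between $s=-\infty$ and $s=+\infty$, defined with the frequency $\sqrt{\nu+s^2}$, is known exactly [7]: $|\alpha|^2=1+e^{-\pi\nu}$.

For $|s|\ge s_*\ge1$, use (17) with $W=\sqrt{\nu+s^2}$. Both $W_s/W^2$ and $\int|R/W|\,ds$ are $O(s_*^{-2})$, uniformly in $\nu$. On any interval containing $[-s_*,s_*]$ we thus have

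$$\ln|\alpha|=\tfrac12\ln(1+e^{-\pi\nu})+O(s_*^{-2}).\tag{21}$$

We also need a bound at intermediate times. Put $B=\max(1,\nu+s^2)$. The logarithmic derivative of $|a_s|^2+B|a|^2$ is bounded in modulus by $\mathbf 1_{|s|\le1}+|(\ln B)_s|$. Hence, on an interval where $B\le B_*$, all propagators of $(a,a_s)$ have norm at most $CB_*^{3/2}$.

## IV. Short times: How one encounter amplifies the scale factor

We now compute $F(L_0)$. Put $I=[0,L_0]$, $A=\ln|\alpha_I|$ and $\mathcal G=\mathcal G(I)$. Let $\Theta$ be the total time in $I$ during which $|X|<2b$. Let $\mathcal E$ be the event $\min_I|X|\le b$, and $\mathcal B$ the event that $|X|\ge g^{-2\kappa}$ at both ends of $I$.

### A. Reduction to the time spent near the origin

Assume $\mathcal G$, and consider the components of $\{t\in I:|X|<2b\}$ that reach $|X|\le b$. Each has length at least $b/K$, so there are at most $K\Theta/b\le gb\Theta$ of them. On these components $|Q|\le Cg^2b^2$, and the vector $(gba,a')$ grows at rate at most $Cgb$. Each remaining interval has $\|M\|\le2$ by (18). Consequently

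$$A\le C(1+gb\Theta)+\sum_{t\in\partial I}\ln^+\frac{2b}{|X(t)|}.\tag{22}$$

On $\mathcal G\cap\mathcal E$ we have $\Theta\ge b/K$ and $gb\Theta\ge1$. There the first term of (22) is at most $C_0gb\Theta$, for a constant $C_0\ge1$.

Define $Z=\min(A/\Theta,\,C_0gb)$ on $\mathcal G\cap\mathcal E$, and $Z=0$ elsewhere. The nonnegative difference $A-Z\Theta$ is controlled as follows.

- It vanishes on $\mathcal G\cap\mathcal B\cap\mathcal E$.
- It is $\lesssim g^{-1+4\kappa}$ on $\mathcal G\cap\mathcal B\cap\mathcal E^c$, by (18).
- On $\mathcal G\cap\mathcal B^c$ it is at most a constant plus the last term of (22). This contributes $O(g^{-2\kappa})$ to its mean.
- The contribution of $\mathcal G^c$ is negligible, by (12) and the Cauchy–Schwarz inequality.

Therefore

$$F(L_0)=\int_I dt\;\mathbb E\big[Z\,\mathbf 1_{|X(t)|<2b}\big]+O(g^{-2\kappa}).\tag{23}$$

### B. Removing exceptional encounters

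The integral in (23) runs over pairs (time, path) of total measure comparable to $L_0b^N$. Also $Z\le C_0gb$, and

$$gb\,L_0b^N=g^{-\kappa+(N+1)\delta}.$$

We may thus discard a fraction $\lesssim g^{-(N+2)\delta}$ of the pairs at a cost $\lesssim g^{-\kappa-\delta}$.

Write $x=X(t)$, $v=X'(t)$ and $h=g^{-3\delta}$. We discard three classes.

1. The time $t$ is within $g^{-3\kappa/2}$ of an end of $I$, or $\mathcal B$ fails, or $\mathcal G$ fails. By (9) and (10), the fraction is $O(g^{-\kappa/2})$.
2. The speed satisfies $|v|<4Kh$. Since $v$ is independent of $x$, the fraction is $\lesssim g^{-3N\delta}$.
3. There is $t_1\in I$ with $|t_1-t|\ge h$ and $|X(t_1)|<2b$. On $\mathcal G$ this forces $|X|<3b$ for a time at least $b/K$, at distance at least $h/2$ from $t$. By (10) and Markov's inequality, the fraction is $\lesssim L_0b^{N-1}h^{-N}=g^{-\kappa+(4N-1)\delta}$.

Since $\kappa=20N\delta$, all three fractions are small enough.

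### C. The remaining encounters

For a remaining pair, $|X(t+u)-x-vu|\le Ku^2/2$ whenever $t+u\in I$. Put $T=g^{-1/2+\kappa}$. For $T\le|u|\le h$ we get $|X(t+u)|\ge|v|T/2>2b$. Thus $|X|\ge2b$ on $I$ outside $[t-T,t+T]$, and $\varepsilon(t\pm T)\le g^{-2\kappa+6\delta}$. By (18), the two outer propagators are rotations up to $O(g^{-\kappa})$.

On the central interval write $x=x_\perp-vu_0$, with $x_\perp$ perpendicular to $v$. Then $|u_0|\le2b/|v|\ll T$. With $s=\sqrt{g|v|}\,(u-u_0)$, equation (7) reads

$$a_{ss}+\big(\nu+s^2+e(s)\big)a=0,\qquad \nu=\frac{g|x_\perp|^2+w}{|v|},\qquad |e|\lesssim g^{-1/2+3\kappa}.\tag{24}$$

The error $e$ contains the departure of the path from a uniform straight motion. In case A it also contains the mass term and $q$.

We have $|s|\lesssim g^\kappa$ and $\nu\le Cg^{5\delta}$, so the propagators of (20) are $\lesssim g^{3\kappa}$. By Duhamel's formula, $e$ changes them by $\lesssim g^{6\kappa}g^\kappa g^{-1/2+3\kappa}$. Normalizing by the end frequencies costs another factor $\lesssim g^\kappa$. The total is $\lesssim g^{-1/2+11\kappa}=g^{-9\kappa}$.

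At the two ends, $s^2\ge g^{2\kappa-3\delta}$, and the rescaled $\Omega$ equals $\sqrt{\nu+s^2}\,(1+O(g^{-\kappa}))$. Equation (21) now gives

$$A=A_0+O(g^{-\kappa}),\qquad A_0=\tfrac12\ln\!\Big(1+e^{-\pi(g|x_\perp|^2+w)/|v|}\Big).\tag{25}$$

If $|x_\perp|\le b/2$, then $\mathcal E$ holds. Since $KT^2/b=O(g^{-\kappa})$, we also have $\Theta=\Theta_0(1+O(g^{-\kappa}))$. Here $\Theta_0=2\sqrt{4b^2-|x_\perp|^2}/|v|$ is the time the straight line spends in the ball of radius $2b$. If $|x_\perp|>b/2$, then $A_0$ is negligible and $Z\le KA/b$. In both situations

$$Z=\mathbf 1_{|x_\perp|\le b/2}\,\frac{A_0}{\Theta_0}+O\big(Kg^{-\kappa}/b\big).$$

The error contributes $\lesssim g^{-2\kappa+(N-1)\delta}$ to (23). The first term is at most $|v|/b$, so we may restore the discarded pairs at the same cost as before.

The density of $x$ in the ball is $(2\pi)^{-N/2}(1+O(b^2))$. Integrating $x$ along the direction of $v$ gives the chord length $|v|\Theta_0$. Extending the $x_\perp$ integral to infinity has a negligible effect. Hence

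$$F(L_0)=\frac{L_0}{(2\pi)^{N/2}}\,\mathbb E\Big[|v|\int_{\mathbb R^{N-1}}A_0\,dx_\perp\Big]+O(g^{-\kappa-\delta/2}).$$

For $N=1$ the inner integral means evaluation at $x_\perp=0$. Expanding the logarithm and doing the Gaussian integrals, we reach

$$\frac{F(L_0)}{L_0}=\frac{c_N(w)+O(g^{-\delta/2})}{\ell},\tag{26}$$

$$c_N(w)=\frac1{2(2\pi)^{N/2}}\,\mathbb E\Big[|v|^{\frac{N+1}2}\sum_{k\ge1}\frac{(-1)^{k-1}e^{-k\pi w/|v|}}{k^{(N+1)/2}}\Big].\tag{27}$$

In (27), $v$ has $N$ independent centered Gaussian components of variance $2/3$.

## V. Long times: When encounters interfere

By stationarity, $F(2L)-2F(L)=\mathbb EJ$, where

$$J=\ln|\alpha_{[-L,L]}|-\ln|\alpha_{[-L,0]}|-\ln|\alpha_{[0,L]}| .$$

We show that, uniformly for all $L\ge L_0$,

$$|\mathbb EJ|\le C\theta\,(gL)^{5/8}+Cg^{-3\kappa/2},\qquad \theta=\frac{g^{5\kappa-1}}{\ell}.\tag{28}$$

### A. Finitely many Gaussian variables

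Let $\tilde X,\tilde Y$ be the Taylor polynomials of $X,Y$ at 0, of degree $d=\lceil(gL)^{5/4}\rceil$. By (8),

$$\Big\|\sup_{|t|\le L+2}\big(|X-\tilde X|+g|Y-\tilde Y|\big)\Big\|_2\le C\sum_{k>d}\frac{(2L+4)^k}{k!}\le Ce^{-d},\tag{29}$$

where $t$ may be complex.

Outside an event of probability $C(1+L)e^{-c(gL)^{1/4}}$, three statements hold. The supremum in (29) is at most $e^{-d/2}$. The fields obey $|X|+|Y|\le(gL)^{1/8}$ on $[-L,L]$. Finally, $|X|\ge e^{-gL}$ at $0$ and $\pm L$.

All propagators and endpoint factors are then at most $e^{C(gL)^{9/8}}$. By Duhamel's formula, truncation changes each $\alpha$ by at most $e^{C(gL)^{9/8}-d/2}$. Since $|\alpha|\ge1$, the same holds for $\ln|\alpha|$.

On the exceptional event we use (12), which bounds the $L^2$ norm of both versions of $J$ by $CgL$. As $gL\ge g^{1-\kappa}$, truncation changes $\mathbb EJ$ negligibly, uniformly in $L$.

In the rest of this section we use the truncated fields and omit the tildes. They are linear functions of a standard Gaussian vector $\xi\in\mathbb R^n$, with $n=2N(d+1)$.

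### B. Rotating the coupling

Let $z=|z|e^{i\vartheta}\neq0$, with $0\le\vartheta\le\theta$. Let $a_\pm$ be nonzero solutions of (7) with $a_\pm'=\pm iz|X|a_\pm$ at $t=\pm L$. Define

$$\mu_\pm(t)=\frac{\mp i\,a_\pm'}{z|X|\,a_\pm}.$$

Put $\chi=2\vartheta$ in case A and $\chi=0$ in case B. The flux $j=\operatorname{Re}(ie^{-i\chi}\bar a_-a_-')$ satisfies

$$j'=\begin{cases}\sin2\vartheta\,\big(|a_-'|^2-q|a_-|^2\big)&\text{in case A},\\[2pt] \operatorname{Im}Q\,|a_-|^2&\text{in case B}.\end{cases}\tag{30}$$

Both expressions are nonnegative. In case A this uses only $q\le0$, whatever the sign of $X^2-Y^2$.

Since $j(-L)>0$, the flux stays positive and $a_-$ never vanishes. Moreover, $\mu_-$ lies in the half-plane

$$\Pi=\{\mu:\operatorname{Re}(e^{i(\vartheta-\chi)}\mu)>0\}.$$

By time reversal, so does $\mu_+$. This half-plane is tilted by the angle $\vartheta$, contains 1, and is closed under addition. With $\mu_\pm$ evaluated at $t=0$, the principal logarithms in

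$$\Phi(z)=\ln2+\ln(\mu_++\mu_-)-\ln(1+\mu_+)-\ln(1+\mu_-)\tag{31}$$

are therefore holomorphic on the sector, including its two boundary rays, and $|\operatorname{Im}\Phi|\le3\pi$.

At $z=g$, normalize $a_\pm(\pm L)=\Omega(\pm L)^{-1/2}$. The Wronskian $a_-a_+'-a_-'a_+$ equals $2i\alpha_{[-L,L]}$, and similarly on the two halves. Evaluation at $t=0$ gives

$$\alpha_{[-L,L]}=\tfrac12\Omega a_-a_+(\mu_++\mu_-),$$

$$\alpha_{[-L,0]}=\tfrac12\Omega^{1/2}a_-(1+\mu_-),\qquad \alpha_{[0,L]}=\tfrac12\Omega^{1/2}a_+(1+\mu_+).$$

Thus $J=\operatorname{Re}\Phi(g)$.

Now write $\xi=e^\sigma U$, with $|U|=1$. The variables $\sigma$ and $U$ are independent. The density of $\sigma$ is $p(\sigma)\propto\exp(n\sigma-e^{2\sigma}/2)$, so

$$\int|\partial_\sigma p|\,d\sigma=\mathbb E\big|n-|\xi|^2\big|\le\sqrt{2n}.$$

The function $\Phi$ depends on $z$ and $\sigma$ only through $ze^\sigma$. For $z=ge^{i\vartheta}$ it is therefore holomorphic in $\sigma+i\vartheta$, and

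$$\partial_\vartheta\operatorname{Re}\Phi=-\partial_\sigma\operatorname{Im}\Phi .$$

Integrate over $0\le\vartheta\le\theta$, integrate by parts against $p$, and average over $U$. This yields

$$\big|\mathbb EJ-\mathbb E\operatorname{Re}\Phi(ge^{i\theta})\big|\le3\pi\theta\sqrt{2n}\le C\theta(gL)^{5/8}.\tag{32}$$

To justify the integration by parts, insert a smooth cutoff in $\sigma$ and remove it by dominated convergence. The required integrability at the two angles follows from (12) and from (33) below.

### C. The rotated problem

Set $z=ge^{i\theta}$. We first obtain a rough bound valid for almost every path. Define

$$\Xi=g+\frac1\theta+|X(0)|+\frac1{|X(0)|}+\frac1{|\operatorname{Im}Q(0)|}+\sup_{-1\le t\le1}\big(|Q|+|Q'|\big),$$

and let $\tau=\Xi^{-3}<L$. Normalize $a_-(0)=1$ and put $y=a_-'(0)$. On $[-\tau,0]$,

$$a_-=1+yt+O\big(\Xi\tau^2(1+|y|)\big),\qquad a_-'=y-Q(0)t+O\big(\Xi\tau^2(1+|y|)\big).$$

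A linear function $k_0+k_1t$ has root mean square at least $c(|k_0|+|k_1|\tau)$ on this interval. Since $|Q(0)|\ge1/\Xi$, both $a_-$ and $a_-'$ have root mean square at least $c\,\Xi^{-4}(1+|y|)$. In case A we have $\sin2\theta\ge1/\Xi$, and in case B we have $\operatorname{Im}Q\ge1/(2\Xi)$ on the interval. Integrating (30) gives

$$|y|\ge j(0)\ge\Xi^{-C}(1+|y|^2).$$

Hence $|\mu_-(0)|\le\Xi^C$, and its distance from the boundary of $\Pi$ is at least $\Xi^{-C}$. The same holds for $\mu_+(0)$. By (31), $|\operatorname{Re}\Phi|\le C\ln\Xi$.

Truncation preserves $X(0)$ and $Y(0)$, which are independent. Therefore $\mathbb P(|X(0)^2-Y(0)^2|<u)\le C\sqrt u$. Since $\operatorname{Im}Q=g^2\sin2\theta\,(X^2-Y^2)$, this and (8) give, for every finite $p$ and uniformly in $L$,

$$\|\operatorname{Re}\Phi(ge^{i\theta})\|_p\le C_p\ln g .\tag{33}$$

Next we show that $\Phi$ is small for most paths. Put $D=\ell g^{-2\kappa}\le L$, and impose the following conditions on the untruncated fields:

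- $\mathcal G([-D,D])$ holds, and the supremum in (29) is at most $e^{-d/2}$.
- $|X|\ge b$ throughout $[-D,D]$.
- $|X|\ge g^{-2\kappa}$ at 0, and on at least half of each of $[-D,0]$ and $[0,D]$.

The first condition fails with negligible probability. The second fails with probability $\lesssim Db^{N-1}=g^{-2\kappa+(N-1)\delta}$, by the occupation-time argument of section IV. The third fails with probability $O(g^{-2\kappa})$, by Markov's inequality. By (33) and Hölder's inequality, the failures contribute $O(g^{-3\kappa/2})$ to $\mathbb E|\operatorname{Re}\Phi|$.

When all three hold, section III A applies to the truncated fields on $[-D,0]$. For the solution $a_-$, the ratio $r=S/P$ obeys

$$\mu_-=\frac{W}{z|X|}\left(\frac{1-r}{1+r}-\frac{iW'}{2W^2}\right),\qquad r'=2iWr+\frac{iR}{2W}(1+r)^2 .\tag{34}$$

Because $\mu_-\in\Pi$, the number $\lambda=(1-r)/(1+r)$ satisfies $\operatorname{Re}\lambda\ge-o(1)(1+|\lambda|)$. It follows that $|r|\le2$ on all of $[-D,0]$, regardless of the earlier history.

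By (19), $\operatorname{Im}W\ge0$ and

$$\int_{-D}^0\operatorname{Im}W\,dt\ge c\,g\theta Dg^{-2\kappa}=cg^\kappa .$$

Integrating the second equation of (34) gives $|r(0)|\le2e^{-cg^\kappa}+Cg^{-2}$. Since $\varepsilon(0)\lesssim g^{-1+4\kappa}$, the first equation gives $\mu_-(0)=1+O(g^{-1/2})$.

The same holds for $\mu_+(0)$, so $\Phi=O(g^{-1/2})$ for these paths. Altogether $\mathbb E|\operatorname{Re}\Phi(ge^{i\theta})|=O(g^{-3\kappa/2})$. With (32), this proves (28).

## VI. The late-time expansion law

Let $L_k=2^kL_0$. By (13),

$$\gamma=\frac{F(L_0)}{L_0}+\sum_{k\ge0}\frac{F(2L_k)-2F(L_k)}{2L_k}.$$

By (28) and $L_0\ge g^{-\kappa}$, the sum is bounded in modulus by

$$C\theta g^{5/8}L_0^{-3/8}+\frac{Cg^{-3\kappa/2}}{L_0}\le\frac C\ell\Big(g^{-3/8+43\kappa/8}+g^{-\kappa/2}\Big)\le\frac{Cg^{-\kappa/2}}\ell .$$

Combining this with (26) completes the proof of the main result.

**Theorem.** *In the model (4)–(5), for every $N\ge1$ and in both cases A and B, the almost sure expansion rate satisfies*

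$$H=\Lambda\,g^{-\frac{N-1}2}\Big[c_N(w)+O\big(g^{-1/(1600N)}\big)\Big],\qquad g=\sqrt{\frac G{6\pi}}\,\Lambda\to\infty,\tag{35}$$

*with $c_N(w)>0$ given by (27).*

The Gaussian moments are $\mathbb E|v|^s=(4/3)^{s/2}\,\Gamma(\frac{N+s}2)/\Gamma(\frac N2)$. Hence $c_N(0)$ is the constant (3), and (2) follows. The first five cases are:

| $N$ | Leading term of $H$ |
|---|---|
| 1 | $\dfrac{\ln2}{\pi\sqrt6}\,\Lambda$ |
| 2 | $\approx0.145\,G^{-1/4}\Lambda^{1/2}$ |
| 3 | $\dfrac{\pi}{8\sqrt{3G}}$ |
| 4 | $\approx0.363\,G^{-3/4}\Lambda^{-1/2}$ |
| 5 | $\dfrac{2\sqrt6\,\zeta(3)}{\pi^2G\Lambda}$ |

We first compare with Ref. [3]. Its qualitative conclusion holds in this model: fluctuations about the minimum of the potential sustain exponential growth, even when $V_0=0$. However, the effective vacuum energy is

$$\rho_{\rm eff}=\frac{3H^2}{8\pi G}\sim\frac{3c_N^2}{8\pi G}\left(\frac{6\pi}G\right)^{\frac{N-1}2}\Lambda^{3-N},\tag{36}$$

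and it contains no auxiliary scale. For one field it grows as $\Lambda^2$, so the modified Green's function does not reproduce the effect of the full statistics. The scaling $\rho_{\rm eff}\propto\Lambda^{-2}$ proposed there requires five fields.

We next compare with Refs. [1,2], whose model is the case $V=0$. Equation (35) disproves the asymptotic law (1) for every fixed $N$. Adding a field makes encounters rarer by only a factor of order $g^{-1/2}$, and each encounter still amplifies by a factor of order one.

For $N=28$ and $\sqrt G\Lambda=40$, the leading term is $\sqrt GH\approx10^{-13}$, whereas the observed value is about $10^{-61}$. The leading term reaches the observed value near $\sqrt G\Lambda=3\times10^5$. These numbers only evaluate the asymptotic formula. We have not made the error constant explicit, so they are not bounds at a given finite cutoff.

Finally, case B shows when a negative bare cosmological constant $\lambda_B=8\pi GV_0$ begins to matter. By (6),

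$$w=\sqrt{\frac{2\pi}3}\,\frac{|\lambda_B|}{\sqrt G\Lambda^3}.$$

The crossover thus occurs at $|\lambda_B|\sim\sqrt G\Lambda^3$, far below the mean vacuum scale $G\Lambda^4$. The sum in (27) lies between $\frac12e^{-\pi w/|v|}$ and $e^{-\pi w/|v|}$. Laplace's method, applied to the exponent $\pi w/|v|+3|v|^2/4$, then gives

$$\ln c_N(w)\sim-\frac94\left(\frac{2\pi w}3\right)^{2/3},\qquad w\to\infty .\tag{37}$$

Here the limit $g\to\infty$ is taken first. The regime of Ref. [4], with a dominant $\lambda_B$ and with shear, is not covered.

## VII. Conclusion

We have found the large-cutoff expansion rate of the stochastic inhomogeneous vacuum, including its coefficient, for any number of free scalar fields. Rare encounters of the field velocity with the origin determine the rate, and their interference does not affect the leading term. The resulting power law replaces both the modified Green's function estimate and the exponential estimate.

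Several questions remain. First, the theorem concerns the model (4)–(5), which uses flat-space statistics, one Einstein equation and a cutoff above the Planck energy. It does not answer the objections to that model raised in Ref. [5]. Second, we have omitted self-interactions, for which the flux inequality (30) need not hold. Third, the error exponent in (35) has not been optimized, and explicit constants would be needed for a rigorous statement at a particular cutoff. Finally, the thermal stage and the tunneling amplitude of Ref. [3] have yet to be treated with the full statistics of the vacuum.

## References

[1] Q. Wang, Z. Zhu and W. G. Unruh, Phys. Rev. D **95**, 103504 (2017), arXiv:1703.00543.

[2] S. S. Cree, T. M. Davis, T. C. Ralph, Q. Wang, Z. Zhu and W. G. Unruh, Phys. Rev. D **98**, 063506 (2018), arXiv:1805.12293.

[3] Y. Chen and J. Wang, *A new inflationary Universe scenario with inhomogeneous quantum vacuum*, arXiv:1712.05068.

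[4] Q. Wang and W. G. Unruh, arXiv:1904.08599; Q. Wang, arXiv:1904.09566.

[5] G. R. Bengochea, G. León, E. Okon and D. Sudarsky, arXiv:1906.05406.

[6] Q. Wang and S.-J. Wang, *Nonlinear gravitational backreactions on the cosmological constant problem*, arXiv:2612.09813.

[7] L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56**, 3258 (1997); L. Kofman, A. Linde, X. Liu, A. Maloney, L. McAllister and E. Silverstein, JHEP **05** (2004) 030.

[8] D. Battefeld and T. Battefeld, arXiv:1004.3551.

[9] M. Wilkinson, J. Phys. A **21**, 4021 (1988).

[10] P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980); M. A. Amin and D. Baumann, JCAP **02** (2016) 045.

[11] D. J. Thouless, J. Phys. C **5**, 77 (1972); M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[12] L. Arnold, *Random Dynamical Systems* (Springer, 1998), Chapter 3.
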